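# Multiplying Unbalanced Polynomials in Quasi-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm that multiplies two polynomials in $\mathbb Z[x]$ in time quasi-linear in the number, $s$, of bits needed to write down the inputs and the output. The bound holds however unevenly these bits are spread over the coefficients and exponents, and however much cancellation occurs. The best earlier bound is $\tilde O(s\log D)$ for degree $D$, which can be quadratic in $s$. It is due to Giorgi, Grenet, Perret du Cray, and Roche, who left $\tilde O(s)$ as an open problem. We also obtain $\tilde O(s)$ time for exact division, and give extensions to several variables. The algorithms hash each term to an interval of digits in a single integer, with the length of the interval matched to the size of the term.

## 1 Introduction

A polynomial with integer coefficients is commonly stored as a list of its nonzero terms, with each coefficient and exponent written in binary. Algorithms for such polynomials are usually analyzed in terms of the number of terms $t$, the degree $D$, and the largest absolute value $H$ of a coefficient. A running time of $\tilde O(t\log(DH))$ is quasi-linear when all the terms have about the same length.

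That measure, however, charges every term as though it were the longest. For example,
$$x^{2^n}+x^n+x^{n-1}+\cdots+x+2^n$$
takes $O(n\log n)$ bits to write down, while $t\log(DH)$ is of order $n^2$. Polynomials whose terms vary widely in length are called *unbalanced*.

We ask whether two arbitrary polynomials in $\mathbb Z[x]$ can be multiplied in about the time it takes to read them and write their product, and we show that they can. Our tool is a linear sketch that we call a *cyclic digit table*.

### 1.1 Related Work

Output-sensitive multiplication has been studied by Cole and Hariharan [5], Arnold and Roche [2], and Nakos [17], among others, and a quasi-linear algorithm is the first open problem in Roche's survey [19]. Over the integers, the bound $\tilde O(t\log(DH))$, with $t$ counting input and output terms, was claimed in [8]. Huang, Cao, Qiu, and Gao [16] recently found a counterexample to a key step there. They recovered the bound from the interpolation algorithm of Giorgi, Grenet, Perret du Cray, and Roche [10], who also proved it for exact division.

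The closest work to ours is a later paper of the same four authors [11]. It multiplies unbalanced polynomials in expected time $\tilde O(s\log D)$, where $s$ is the total bit-length of the inputs and output. This is quasi-linear for small degrees, but one long exponent can make $\log D$ as large as $s$. That paper names $\tilde O(s)$ as the goal and leaves unbalanced exponents open.

A preprint of van der Hoeven and Lecerf [14] states a quasi-optimal bound, in terms of total bit-size, for interpolation from a modular black box. That bound is relative to the cost of evaluating the black box. It does not give quasi-linear multiplication, because no quasi-linear method is known for evaluating a given sparse polynomial at a general point modulo a large integer (see [11, Section 2.3]).

Several of our ingredients are known. Recovering an isolated item from a table of sums and then subtracting it is the peeling procedure of invertible Bloom filters and lookup tables [6, 12]. Reducing exponents modulo a prime goes back to Garg and Schost [7], and random dilation of exponents is standard in sparse Fourier transforms (e.g., see [13]). Reading an exponent as the ratio of two coefficients appears in [2, 15]. Packing coefficients into one integer is Kronecker substitution, and Rader [18] used the base as a root of unity modulo $2^m-1$. Our test for a claimed product follows Giorgi, Grenet, and Perret du Cray [9].

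### 1.2 Our Results

We compute the product of two polynomials in $\mathbb Z[x]$ in $\tilde O(s\log(1/\epsilon))$ expected bit operations, with error probability at most $\epsilon$ (Theorem 2). No bound on the output needs to be supplied. This settles the question of [11]. We prove the same bound for computing $f/g$ when $g$ divides $f$ (Theorem 3).

The method is to evaluate at $x=b^\lambda$ modulo $b^m-1$. A term $cx^e$ then becomes the integer $c$, written on a cycle of $m$ digits starting at position $\lambda e\bmod m$. There are no cells of fixed width, so a long term takes up many digits and a short term only a few.

We recover the terms from shortest to longest. A remaining term can spoil the reading of another in two ways: their exponents may agree modulo $m$, or its digits may land nearby. Both events have probability proportional to the *length of the offending term* divided by $m$. These lengths sum to at most $s$, so $m=O(s)$ digits suffice, whatever the degree.

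### 1.3 Applications

**Expanding an Arithmetic Circuit.** Suppose a circuit applies $\Gamma$ additions, subtractions, and multiplications to given polynomials, and $s$ is a known bound on the total size of its inputs and output. We can run the circuit on tables and list only the final result. By Theorem 1 this takes $\tilde O(\Gamma s)$ time, even if the intermediate polynomials are exponentially large.

**Nonadaptive Interpolation.** A modular black box for $f$ returns $f(\theta)\bmod Q$ for any chosen $\theta$ and $Q$. As in [2, 10], the identity
$$f\big((1+N)\xi\big)\equiv f(\xi)+N\xi f'(\xi)\pmod{N^2}$$
lets us build one of our tables from two calls. By Theorem 1, a polynomial of size at most $s$ can therefore be recovered from $O(\log s)$ nonadaptive calls, with moduli of $O(s\log s)$ bits, in $\tilde O(s)$ further time.

**Multivariate Products.** Multiplication remains quasi-linear in any number of variables if each term involves only polylogarithmically many of them, or if the individual exponents are polylogarithmic (Theorem 4).

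## 2 The Cyclic Digit Table

Logarithms are in base 2. For an integer $z$, let $\ell(z)=\lceil\log(|z|+1)\rceil$ be the number of bits of $|z|$. The *size* of a polynomial is the sum of $\ell(c)+\ell(e)$ over its nonzero terms $cx^e$. This is within a factor of 2 of the bit-length used in [11]. A polynomial of size $s$ has at most $s$ terms, and the absolute values of its coefficients sum to at most $2^s$.

Running times are expected numbers of bit operations on a random-access machine. We assume $s\ge2$, and $\tilde O$ hides factors polynomial in $\log s$. Integer multiplication, division, extended gcd, and radix conversion all take quasi-linear time [4].

For $X\ge21$, the interval $(X,2X]$ contains more than $3X/(5\ln X)>X/(2\log X)$ primes [20]. A uniformly random one can be drawn by rejection sampling in time polynomial in $\log X$. A nonzero integer $z$ has at most $\ell(z)/\log X$ prime factors larger than $X$, so
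$$\Pr\big[\text{a random prime in }(X,2X]\text{ divides }z\big]\le \frac{2\ell(z)}{X}.\tag{1}$$

### 2.1 Operations Supported

A table represents a polynomial $f$ and is designed for a size bound $s$. We use the following operations.

- INSERT: add a given list of terms to $f$. To delete terms, insert their negatives.
- ADD and MULTIPLY: from tables for $f$ and $g$ built with the same random choices, form a table for $f\pm g$ or $fg$.
- LISTTERMS: from $O(\log s)$ independent tables for $f$, output the terms of $f$.

Only LISTTERMS requires the represented polynomial to have size at most $s$, and only LISTTERMS can err.

### 2.2 Table Architecture

For the sake of division, we allow a table to hold a small known multiple $d\cdot f$ in place of $f$, where $1\le d\le2^\kappa$ for an integer parameter $\kappa$ that is polylogarithmic in $s$. Outside Section 4 we only need $d=1$ and $\kappa=0$.

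Define the *length* of a term $cx^e$ to be $L(c,e)=\ell(c)+\ell(e)+\kappa$, and set
$$S=(\kappa+1)s,\qquad M=220S,\qquad B=M^3.$$
The terms of a polynomial of size at most $s$ have total length at most $S$.

To create a table, choose random primes $m\in(M,2M]$ and $b\in(B,2B]$ independently, and then a uniform $\lambda\in\{0,\dots,m-1\}$. Put
$$N=b^m-1,\qquad \xi=b^\lambda,\qquad p(e)=\lambda e\bmod m.$$
Besides these numbers and $d$, the table has two fields, both residues modulo $N$:
$$U\equiv d\,f(\xi)\equiv\sum_{cx^e} dc\;b^{p(e)},\qquad V\equiv d\,\xi f'(\xi)\equiv\sum_{cx^e} dce\;b^{p(e)}.$$
The sums range over the terms of $f$.

We also allow a table to be declared *void*, in which case it is ignored. For a fixed input, the multiplier $d$ and the decision to void a table may be arbitrary functions of $(m,b,\lambda)$. We require only that a table be void with probability at most $1/20$.

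We write integers in base $b$ with *balanced* digits, which range from $-(b-1)/2$ to $(b-1)/2$. Strings of $j$ such digits represent each integer of absolute value at most $(b^j-1)/2$ exactly once. The digits of $U$ and $V$ are those of their representatives in $(-N/2,N/2]$, and we view the $m$ positions as a cycle.

The *block* of a term $cx^e$ of length $L$ consists of the positions $p(e),\dots,p(e)+L-1$, taken modulo $m$. Since $b>8S$ and $L\ge1$,
$$|dc|,\ |dce|\ \le\ 2^L\ \le\ \frac{b^L}{4S}.\tag{2}$$
So both contributions of the term fit in its block.

INSERT handles a list of total length $O(S)$ in $\tilde O(S)$ time. For each term, we compute $p(e)$, write $dc$ in base $b$, and add its digits to the appropriate entries of an array of $m$ counters $A_0,\dots,A_{m-1}$. We then evaluate $\sum_iA_ib^i$ by divide and conquer and add it to $U$ modulo $N$. We treat $V$ in the same way. No term requires an exponentiation modulo $N$.

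We apply ADD and MULTIPLY only when $d=1$. ADD works field by field, and MULTIPLY uses the product rule:
$$U_{fg}\equiv U_fU_g,\qquad V_{fg}\equiv U_fV_g+V_fU_g\pmod N.$$
Both take $\tilde O(S)$ time.

### 2.3 Reading a Window

The boundaries of a block are not visible in the table, since a coefficient may contain long runs of zeros. We therefore read the table at each *scale* $k=1,2,4,\dots$ with $k<2S$.

At scale $k$, for each multiple $a$ of $k$ with $0\le a<m$, the *window* at $a$ consists of the positions $a,\dots,a+2k-1$, taken modulo $m$. Its *contents*, $u$ and $v$, are the integers formed by these $2k$ digits of $U$ and $V$, with position $a$ least significant. The *home window* of an exponent $e$ is the one with $a\le p(e)<a+k$.

- READ$(a,k)$:
  1. Compute the contents $u,v$ of the window at $a$.
  2. Stop unless $u\ne0$ and $e=v/u$ is a nonnegative integer.
  3. Stop unless this window is the home window of $e$.
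  4. If $c=u/(d\,b^{p(e)-a})$ is an integer and $L(c,e)\le k$, then *report* $cx^e$.

For the analysis, fix a polynomial $f$ of size at most $s$ and a scale $k$. Let $f_k$ be the sum of the terms of $f$ whose length exceeds $k/2$, and consider a table for $f_k$. Call an integer $e\ge0$ *clear* if its home window meets no block of a term of $f_k$ with exponent different from $e$. Here $e$ need not be an exponent of $f_k$.

**Lemma 1:** *Any fixed $e\ge 0$ with $\ell(e)\le k$ is clear with probability at least $19/20$.*

**Proof:** Consider a term of $f_k$ with exponent $e'\ne e$ and length $L$, so that $k<2L$. We have $\ell(e'-e)\le\max(k,L)\le2L$. By (1), $m$ divides $e'-e$ with probability at most $4L/M$.

For any other $m$, the difference $p(e')-p(e)\equiv\lambda(e'-e)$ is uniform modulo $m$. If the block of the term meets the home window of $e$, this difference is congruent to an integer strictly between $-k-L$ and $2k$. There are fewer than $3k+L<7L$ such integers.

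Thus the block meets the window with probability at most $11L/M$. Summing over the terms of $f_k$ gives at most $11S/M=1/20$. ∎

The rest of the table may contain overlapping blocks and negative numbers. We next check that no carry from them reaches a clear window.

**Lemma 2:** *Suppose the table is not void and $e$ is clear, with home window at $a$. Let $\delta=p(e)-a$, and let $c^*$ be the coefficient of $x^e$ in $f_k$, possibly zero. Then the contents of this window satisfy*
$$u\equiv dc^*b^\delta,\qquad v\equiv dc^*e\,b^\delta\pmod{b^{2k}}.$$
*If $L(c^*,e)\le k$, both congruences are equalities.*

**Proof:** We give the proof for $u$; the proof for $v$ is the same. For each term $c_jx^{e_j}$ of $f_k$, let $L_j$ be its length and let $\delta_j=(p(e_j)-a)\bmod m$.

If $e_j\ne e$, the block avoids the window, and in particular avoids position $a$. Hence $\delta_j\ge2k$ and $\delta_j+L_j\le m$. If $e_j=e$, then $\delta_j+L_j\le k+S<m$. There are at most $S$ terms, so by (2) the integer
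$$Y=\sum_j dc_j\,b^{\delta_j}$$
satisfies $|Y|\le b^m/4<N/2$. Also $Y\equiv b^{-a}U\pmod N$.

Rotate the digits of $U$ so that position $a$ becomes least significant. The resulting string represents an integer $Y'\equiv b^{-a}U\pmod N$ with $|Y'|\le N/2$. Since $|Y-Y'|<N$, we have $Y=Y'$. So $u$ consists of the lowest $2k$ digits of $Y$, and $u\equiv Y\equiv dc^*b^\delta\pmod{b^{2k}}$.

Finally, if $L(c^*,e)\le k$, then $|dc^*b^\delta|\le b^{2k}/4$ by (2). As $|u|<b^{2k}/2$, the congruence is an equality. ∎

A window may report a term that is not present. This can happen even when the window is clear, if it shows only the low-order digits of a long coefficient. The random choice of base makes this unlikely.

**Lemma 3:** *Fix $c\neq0$ and $e\ge0$ with $L(c,e)\le k$, and read all windows at scale $k$ in a table for $f_k$. If $cx^e$ is a term of $f_k$, it is reported with probability at least $9/10$. Otherwise it is reported with probability at most $1/10$.*

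**Proof:** Suppose $cx^e$ is a term of $f_k$. With probability at least $9/10$, the table is not void and $e$ is clear. Lemma 2 then shows that its home window reports it.

Now suppose the coefficient of $x^e$ in $f_k$ is $c^*\ne c$. A report of $cx^e$ can come only from the home window of $e$, and it requires $u=dcb^\delta$. If $e$ is clear, Lemma 2 and $\delta<k$ imply that $b^{k+1}$ divides $d(c-c^*)$. Since $b$ is prime and $d\le2^\kappa<b^k$, it follows that $b$ divides $c-c^*$.

We have $\ell(c-c^*)\le2S$, so by (1) this has probability at most $4S/B<1/20$. Adding the probability that $e$ is not clear gives the claim. ∎

### 2.4 Listing the Terms

Given $2r+1$ independent tables for $f$, we peel off its terms one scale at a time.

- LISTTERMS: for $k=1,2,4,\dots$ while $k<2S$:
  1. Call READ on every window of scale $k$ in every table that is not void.
  2. Accept each term that is reported by at least $r+1$ tables.
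  3. Add the accepted terms to the output, and delete them from every table that is not void.

**Theorem 1:** *For a suitable $r=O(\log S)$, if $f$ has size at most $s$, then LISTTERMS outputs $f$ with probability at least $7/8$. For every $f$, of any size, it runs in $\tilde O(S)$ time and outputs a polynomial of size $\tilde O(S)$.*

**Proof:** For each scale $k$, consider the tables for $f_k$ that have the same random choices, multipliers, and void status as the given tables. Call $k$ *good* if, on these tables, steps 1 and 2 accept exactly the terms of $f_k$ of length at most $k$.

We have $f_1=f$, and a good scale turns tables for $f_k$ into tables for $f_{2k}$. The last scale is at least $S$. So the output is $f$ if every scale is good. The polynomials $f_k$ do not depend on any random choice, so Lemma 3 applies to each of them, independently across the tables.

A term that should be accepted is missed only if $r+1$ tables fail to report it. This has probability at most $2^{2r+1}10^{-(r+1)}\le(2/5)^r$, and there are at most $S$ such terms.

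To bound false acceptances, fix one table and condition on its random choices. It reports at most $m\le2M$ terms. A false one is accepted only if $r$ of the other $2r$ tables also report it, which has probability at most $2^{2r}10^{-r}=(2/5)^r$.

There are at most $\log S+2$ scales. The probability that some scale is not good is therefore at most
$$(\log S+2)\big(S+2M(2r+1)\big)(2/5)^r,$$
which is at most $1/8$ for a suitable $r=O(\log S)$.

For the running time, a table has at most $2m/k$ windows at scale $k$. After one radix conversion of $U$ and $V$, each window is read in $\tilde O(k)$ time and reports at most one term, of length at most $k$. So the reports of one table have total length at most $4M$, and we can count votes by sorting. The terms accepted at this scale have total length at most $4M(2r+1)/(r+1)\le 8M$, so deleting them takes $\tilde O(S)$ time per table. None of these bounds uses the size of $f$. ∎

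## 3 Multiplying Polynomials

Given a bound on the size of the inputs and their product, we can now multiply: INSERT the two factors, MULTIPLY the tables, and call LISTTERMS. It remains to do without the bound. For use in Section 5, we treat a sum of two products, $f_1g_1+f_2g_2$. (In this section, subscripts only label the inputs.)

**Checking a Candidate.** We adapt the modular product test of [9], and include the proof to show that its cost depends only on the total size.

**Lemma 4:** *Given $f_1,g_1,f_2,g_2,h$ of total size at most $s$, there is an $\tilde O(s)$-time test that always accepts if $h=f_1g_1+f_2g_2$, and otherwise accepts with probability at most $1/2$.*

**Proof:** Let $E=f_1g_1+f_2g_2-h$ and $X=100s^3$. Choose random primes $P\in(X,2X]$ and $q\in(X^2,2X^2]$, and a uniform nonzero $\alpha\in\mathbb F_q$. Accept if $E\bmod(x^P-1)$ vanishes at $\alpha$.

Suppose $E\ne0$. It has at most $s^2$ terms, its exponents have at most $s+1$ bits, and its coefficients have at most $s+2$ bits. Fix one of its terms. By (1), some other exponent agrees with that term's exponent modulo $P$ with probability at most $2s^2(s+1)/X\le1/25$. Also $q$ divides its coefficient with probability at most $2(s+2)/X^2\le1/25$. If neither event occurs, $E\bmod(x^P-1)$ is a nonzero polynomial over $\mathbb F_q$ of degree less than $P$. It vanishes at $\alpha$ with probability at most $P/(q-1)\le 2/X$. The three probabilities sum to less than $1/2$.

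To perform the test, reduce all given exponents modulo $P$ and all coefficients modulo $q$, in $\tilde O(s)$ time. For two reduced polynomials $\bar f=\sum_i\beta_ix^i$ and $\bar g=\sum_j\gamma_jx^j$, the value of $\bar f\bar g\bmod(x^P-1)$ at $\alpha$ is
$$\bar f(\alpha)\bar g(\alpha)+(\alpha^{-P}-1)\sum_i\beta_i\alpha^i\sum_{j\ge P-i}\gamma_j\alpha^j.$$
The inner sums are suffix sums over the sorted terms of $\bar g$. So the expression takes $\tilde O(s)$ operations on numbers of $O(\log s)$ bits. ∎

**Unknown Output Size.** We double a guess for the size until a candidate passes the test.

**Theorem 2:** *Let $f_1,g_1,f_2,g_2\in\mathbb Z[x]$, let $h=f_1g_1+f_2g_2$, and let $s$ be the total size of these five polynomials. Given only $f_1,g_1,f_2,g_2$ and $0<\epsilon\le1/2$, we can compute $h$ with probability at least $1-\epsilon$ in expected time $\tilde O(s\log(1/\epsilon))$. In particular, this bound holds for a single product.*

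**Proof:** Let $s_0\ge2$ be the size of the input. In stage $i=0,1,2,\dots$, use the bound $s_i=2^is_0$, with $\kappa=0$ and fresh randomness. Build tables for $h$ using INSERT, MULTIPLY, and ADD, and call LISTTERMS. Apply the test of Lemma 4 to the result $i+1+\lceil\log(1/\epsilon)\rceil$ times, and return the result if every test accepts.

Stage $i$ returns a wrong answer with probability at most $\epsilon2^{-i-1}$, so the total error probability is at most $\epsilon$.

Stage $i$ costs $s_i(\log s_i)^{O(1)}\log(1/\epsilon)$. Let $i^*$ be the first stage with $s_{i^*}\ge s$, so that $s_{i^*}\le2s$. By Theorem 1, each stage from $i^*$ on halts with probability at least $7/8$. Hence stage $i^*+j$ is reached with probability at most $8^{-j}$, and the expected costs sum to $\tilde O(s\log(1/\epsilon))$. ∎

## 4 Adding Exact Division

Suppose now that we are given $f$ and $g\ne0$, each of size at most $s$, with $f=gh$ for an unknown $h\in\mathbb Z[x]$. We would like to divide a table for $f$ by a table for $g$, but $g(\xi)$ need not be invertible modulo $N$. This is the purpose of the multiplier $d$.

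**A Table for the Quotient.** Build tables for $f$ and $g$ with the same random choices and multiplier 1. From $f=gh$ we get
$$U_g^2\,h(\xi)\equiv U_fU_g,\qquad U_g^2\,\xi h'(\xi)\equiv V_fU_g-U_fV_g\pmod N.$$
An extended gcd computation gives $d=\gcd(U_g^2,N)$ and an integer $y$ with $yU_g^2\equiv d\pmod N$. Then
$$U\equiv yU_fU_g,\qquad V\equiv y(V_fU_g-U_fV_g)$$
are the fields of a table for $h$ with multiplier $d$. We declare this table void if $d>2^\kappa$. The construction takes $\tilde O(S)$ time.

**Bounding the Multiplier.** Although $N$ has more than $s$ digits, the random base usually keeps $d$ down to polylogarithmically many bits.

**Lemma 5:** *There is a choice of $\kappa=O(\log^3s)$ for which the table is void with probability at most $1/20$.*

**Proof:** Let $\bar g(z)=g(z^\lambda)\bmod(z^m-1)$, so that $U_g\equiv\bar g(b)\pmod N$. Let $e_0$ be the smallest exponent of $g$. If $\lambda\ne0$ and $m$ divides $e-e_0$ for no other exponent $e$ of $g$, then $\bar g\ne0$. Since $\ell(e-e_0)\le\ell(e)$, inequality (1) gives
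$$\Pr[\bar g=0]\le(1+2s)/M<1/40.$$

Fix $m$ and $\lambda$ with $\bar g\ne0$, so that only $b$ is random. Let $\Phi(z)=1+z+\cdots+z^{m-1}$, which is irreducible because $m$ is prime. The polynomial $\bar g$ has degree less than $m$ and at most $s<m$ terms, so it is not a multiple of $\Phi$. Hence the resultant
$$\rho=\prod_{\Phi(\zeta)=0}\bar g(\zeta)$$
is a nonzero integer. Each factor has absolute value at most $2^s$, so $\log|\rho|\le sm$.

The resultant lies in the ideal of $\mathbb Z[z]$ generated by $\Phi$ and $\bar g$. Thus $\gcd(\bar g(b),\Phi(b))$ divides $\gamma=\gcd(\rho,\Phi(b))$. Since $N=(b-1)\Phi(b)$,
$$d\le\gcd(U_g,N)^2\le(b\gamma)^2.\tag{3}$$

We now bound the expectation of $\log\gamma$. If a prime $\pi$ divides $\Phi(b)$, then $b$ has order 1 or $m$ modulo $\pi$. In the first case $\Phi(b)\equiv m\pmod\pi$, so $\pi=m$. Writing $b=1+jm$ and using that $m$ is odd gives $\Phi(b)\equiv m\pmod{m^2}$. This prime therefore contributes at most $\log m$ to $\log\gamma$.

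In the second case $\pi\equiv1\pmod m$. The units modulo $\pi^j$ form a cyclic group, so $z^m\equiv1\pmod{\pi^j}$ has at most $m$ solutions. Each residue class modulo $\pi^j$ has at most $B/\pi^j+1$ members in $(B,2B]$, and $b$ is uniform on at least $B/(2\log B)$ numbers in this interval. Hence
$$\Pr[\pi^j\text{ divides }\Phi(b)]\le2m\log B\left(\frac1{\pi^j}+\frac1B\right).$$
Multiplying by $\log\pi$ and summing over the prime powers $\pi^j$ that divide $\rho$, we obtain
$$\mathbb E[\log\gamma]\le\log m+2m\log B\left(\sum_{\substack{\pi\mid\rho\\ \pi\equiv1\ (\mathrm{mod}\ m)}}\frac{\log\pi}{\pi-1}+\frac{\log|\rho|}{B}\right).$$

The primes $\pi=im+1\le B$ contribute at most $\log B\sum_{i\le B}1/(im)=O((\log^2B)/m)$ to the sum. The primes $\pi>B$ contribute at most $(\log|\rho|)/B$. Moreover, $m\log|\rho|\le sm^2\le B$. So $\mathbb E[\log\gamma]=O(\log^3B)$. By (3), $\mathbb E[\log d]\le C\log^3B$ for an absolute constant $C$.

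Take the least $\kappa$ with $\kappa\ge40C\log^3B$. Since $B=(220(\kappa+1)s)^3$, this $\kappa$ is $O(\log^3s)$. By Markov's inequality, $d>2^\kappa$ with probability at most $1/40$ over $b$. Together with the bound on $\Pr[\bar g=0]$, this proves the lemma. ∎

**Theorem 3:** *Let $f=gh$ with $g,h\in\mathbb Z[x]$ and $g\neq0$, and let $s$ be the total size of $f$, $g$, and $h$. Given only $f$, $g$, and $0<\epsilon\le1/2$, we can compute $h$ with probability at least $1-\epsilon$ in expected time $\tilde O(s\log(1/\epsilon))$.*

**Proof:** Use the stages in the proof of Theorem 2. In stage $i$, build independent tables for $h$ as above, with the value of $\kappa$ that Lemma 5 gives for $s_i$. These tables meet the requirements of Section 2.2, so Theorem 1 applies with $S=O(s_i\log^3s_i)$. Check each candidate $\hat h$ by testing $f=g\hat h$ with Lemma 4. The error probability and expected time are bounded as before. ∎

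## 5 Extensions to Several Variables

We store a term $cx_1^{e_1}\cdots x_n^{e_n}$ by listing $c$ and the pairs $(i,e_i)$ with $e_i\ne0$. Its size is $\ell(c)+\sum_{e_i\ne0}(\ell(i)+\ell(e_i))$. The usual Kronecker substitution can inflate this size, since it pads every exponent to the longest one. We use a randomized substitution [1] instead, and recover the exponent vectors from a second product.

**Theorem 4:** *Let $f,g\in\mathbb Z[x_1,\dots,x_n]$, and let $s$ be the total size of $f$, $g$, and $fg$. Suppose each term of $f$ and $g$ involves at most $\nu\ge1$ variables, each with exponent at most $\Delta\ge1$. Then $fg$ can be computed with probability at least $2/3$ in expected time $\tilde O(s\cdot\min(\nu,\Delta^2))$.*

**Proof:** Let $s_0$ be the size of the input. After discarding unused variables, we may assume $\nu\le n\le s_0$. Choose $w_1,\dots,w_n$ independently and uniformly from $\{1,\dots,6s_0^4\}$, and give each exponent vector $\mathbf e$ the *key*
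$$K(\mathbf e)=(n+1)\sum_iw_ie_i.$$
Two distinct vectors receive the same key with probability at most $1/(6s_0^4)$. The product has at most $s_0^2$ terms, so their keys are distinct with probability at least $5/6$. A key has at most $\max_i\ell(e_i)+O(\log s)$ bits.

Define three linear maps into $\mathbb Z[x]$ by their values on a monomial $\mathbf x^{\mathbf e}$, where $\pi_i$ is the $i$th prime:
$$\phi(\mathbf x^{\mathbf e})=x^{K(\mathbf e)},\qquad \psi(\mathbf x^{\mathbf e})=\sum_ie_i\,x^{K(\mathbf e)+i},\qquad \chi(\mathbf x^{\mathbf e})=\Big(\prod_i\pi_i^{e_i}\Big)x^{K(\mathbf e)}.$$
Checking on monomials shows that
$$\phi(fg)=\phi(f)\phi(g),\qquad \psi(fg)=\psi(f)\phi(g)+\phi(f)\psi(g),\qquad \chi(fg)=\chi(f)\chi(g).$$
Merging terms never increases size, so the size bounds below hold even when keys coincide. The images of $f$, $g$, and $fg$ under $\phi$ have size $\tilde O(s)$. We compute $\phi(fg)$ by Theorem 2, with $\epsilon=1/12$, and then make one further call with the same $\epsilon$.

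If $\nu\le\Delta^2$, we compute $\psi(fg)$. Each term of $f$, $g$, or $fg$ involves at most $2\nu$ variables, so the images under $\psi$ have size $\tilde O(\nu s)$. When the keys are distinct, $e_i$ is the coefficient of $x^{K(\mathbf e)+i}$ in $\psi(fg)$ divided by the coefficient of $x^{K(\mathbf e)}$ in $\phi(fg)$. A pass over the terms of $\psi(fg)$ thus yields all the nonzero exponents.

If $\Delta^2<\nu$, we compute $\chi(fg)$, using the prime encoding of Ben-Or and Tiwari [3]. The images under $\chi$ have size $\tilde O(\Delta s)$. Dividing corresponding coefficients of $\chi(fg)$ and $\phi(fg)$ gives $\prod_i\pi_i^{e_i}$ for each term. Given a list of primes and a list of positive integers, all pairs in which the prime divides the integer can be found in time quasi-linear in the total bit-length (see [14, Lemma 2.7]). We do this at most $2\Delta$ times, each time dividing every integer by the product of the primes found for it. This recovers all exponents in $\tilde O(\Delta^2s)$ time.

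In either case the failure probability is at most $1/6+1/12+1/12=1/3$. ∎

## 6 Conclusion and Future Work

We have shown that products and exact quotients in $\mathbb Z[x]$ can be computed in time quasi-linear in the actual bit-length of the input and output, with no dependence on the degree or on how the terms are balanced.

Three questions remain. Our algorithms are Monte Carlo, and we do not know a Las Vegas or deterministic algorithm with the same running time. Theorem 4 is not quasi-linear when terms with many variables and large exponents occur together. Finally, our tables rely on cancellation taking place over the integers, so they do not give a corresponding bound over finite fields.

## References

[1] A. Arnold and D. S. Roche. Multivariate sparse interpolation using randomized Kronecker substitutions. *ISSAC*, 2014.

[2] A. Arnold and D. S. Roche. Output-sensitive algorithms for sumset and sparse polynomial multiplication. *ISSAC*, 2015.

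[3] M. Ben-Or and P. Tiwari. A deterministic algorithm for sparse multivariate polynomial interpolation. *STOC*, 1988.

[4] R. P. Brent and P. Zimmermann. *Modern Computer Arithmetic*. Cambridge University Press, 2010.

[5] R. Cole and R. Hariharan. Verifying candidate matches in sparse and wildcard matching. *STOC*, 2002.

[6] D. Eppstein and M. T. Goodrich. Straggler identification in round-trip data streams via Newton's identities and invertible Bloom filters. *IEEE Trans. Knowledge and Data Engineering*, 23(2), 2011.

[7] S. Garg and É. Schost. Interpolation of polynomials given by straight-line programs. *Theoretical Computer Science*, 410, 2009.

[8] P. Giorgi, B. Grenet, and A. Perret du Cray. Essentially optimal sparse polynomial multiplication. *ISSAC*, 2020.

[9] P. Giorgi, B. Grenet, and A. Perret du Cray. Polynomial modular product verification and its implications. *J. Symbolic Computation*, 116, 2023.

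[10] P. Giorgi, B. Grenet, A. Perret du Cray, and D. S. Roche. Sparse polynomial interpolation and division in soft-linear time. *ISSAC*, 2022. arXiv:2202.08106.

[11] P. Giorgi, B. Grenet, A. Perret du Cray, and D. S. Roche. Fast interpolation and multiplication of unbalanced polynomials. *ISSAC*, 2024. arXiv:2402.10139.

[12] M. T. Goodrich and M. Mitzenmacher. Invertible Bloom lookup tables. *Allerton*, 2011. arXiv:1101.2245.

[13] H. Hassanieh, P. Indyk, D. Katabi, and E. Price. Nearly optimal sparse Fourier transform. *STOC*, 2012.

[14] J. van der Hoeven and G. Lecerf. Fast interpolation of sparse multivariate polynomials. Preprint, arXiv:2312.17664, 2023.

[15] Q.-L. Huang. Sparse polynomial interpolation over fields with large or zero characteristic. *ISSAC*, 2019.

[16] Q.-L. Huang, Y. Cao, R. Qiu, and X.-S. Gao. Quasi-linear time multiplication of sparse polynomials with integer coefficients. arXiv:2606.12100, 2026.

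[17] V. Nakos. Nearly optimal sparse polynomial multiplication. *IEEE Trans. Information Theory*, 66(11), 2020.

[18] C. M. Rader. Discrete convolutions via Mersenne transforms. *IEEE Trans. Computers*, C-21(12), 1972.

[19] D. S. Roche. What can (and can't) we do with sparse polynomials? *ISSAC*, 2018.

[20] J. B. Rosser and L. Schoenfeld. Approximate formulas for some functions of prime numbers. *Illinois J. Mathematics*, 6, 1962.
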